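\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\E}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Optimal Inapproximability For Submodular Maximization\\ in Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that it is hard to approximate the maximum of a nonnegative
  submodular function to within $1/2+\epsilon$, even if the function
  is symmetric and is written out as a polynomial of constant degree.
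  The assumption is that \textsc{3Sat} has no randomized
  subexponential algorithm.  The factor $1/2$ is optimal.  For such
  functions, Austrin (2010) had obtained the factors $0.695$ and, in
  the symmetric case, $0.739$ under the Unique Games Conjecture.
  Assuming only $\mathrm{NP}\ne\mathrm{RP}$, we obtain $1/2+\epsilon$
  for sums of terms of polylogarithmic arity.  This strengthens a
  theorem of Dobzinski and Vondr\'ak (STOC 2012) on functions given by
  unrestricted circuits.
\end{abstract}

\section{Introduction}

Let $U$ be a set of $N$ elements.  A function $F:2^U\to\mathbb{R}$ is
\emph{submodular} if
$$
F(S\cup T)+F(S\cap T)\le F(S)+F(T)
$$
for all $S,T\subseteq U$, and \emph{symmetric} if it is invariant
under complementation.  We study the problem of maximizing a
nonnegative submodular function, of which maximum cut is the best
known special case.  An $\alpha$-approximation algorithm is a
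randomized polynomial time algorithm whose output has expected value
at least $\alpha\max F$.

When $F$ is accessed through a value oracle, the best possible ratio
is $1/2$.  Feige, Mirrokni and Vondr\'ak \cite{FMV} proved that
$1/2+\epsilon$ requires exponentially many queries, also for symmetric
$F$, and Buchbinder, Feldman, Naor and Schwartz \cite{BFNS} gave a
$1/2$-approximation.

When $F$ is part of the input, the answer may depend on how it is
written down.  The most transparent representation is that of a
constraint satisfaction problem: $F$ is a sum of terms, each depending
on at most $k$ variables for some constant $k$.  Equivalently, $F$ is
given by its coefficients as a multilinear polynomial of degree at
most $k$.  Oracle bounds say nothing here, since $N^{O(k)}$ queries
determine such a polynomial completely (see Du \cite{Du} for this
point and for recent algorithms in low degree).  For these inputs,
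\cite{FMV} proved NP-hardness of approximation within $3/4+\epsilon$,
and within $5/6+\epsilon$ in the symmetric case.  Austrin
\cite{Austrin} lowered the two factors to $0.695$ and $0.739$ under
the Unique Games Conjecture, a proof of which has recently been
announced \cite{UGT}.  We know of no better published bounds in
bounded degree.

At the other extreme, $F$ may be given by an arbitrary circuit.  For
this representation Dobzinski and Vondr\'ak \cite{DV} ruled out a
$(1/2+\epsilon)$-approximation unless $\mathrm{NP}=\mathrm{RP}$.
Their circuit list decodes its entire input, so their theorem does not
apply to sums of local terms.

\subsection{Our Results}

We prove that the threshold $1/2$ is approached already in bounded
degree.  We use the following assumption, which is implied by the
randomized Exponential Time Hypothesis.
\begin{quote}
  \textbf{(H)} For some $\delta>0$, no bounded-error randomized
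  algorithm decides \textsc{3Sat} on formulas of size $n$ in time
  $2^{O(n^\delta)}$.
\end{quote}

\begin{theorem}
  \label{thm:main1}
  Assume (H).  For every $\epsilon\in(0,1/2)$ there is a
  $k=(1/\epsilon)^{O(1)}$ such that there is no
  $(1/2+\epsilon)$-approximation algorithm for nonnegative symmetric
  submodular functions given by their coefficients as multilinear
  polynomials of degree at most $k$.
\end{theorem}

If the arity may grow slowly, the assumption of \cite{DV} is enough.

\begin{theorem}
  \label{thm:main2}
  Assume $\mathrm{NP}\ne\mathrm{RP}$.  For every
  $\epsilon\in(0,1/2)$ there is no $(1/2+\epsilon)$-approximation
  algorithm for nonnegative symmetric submodular functions given as a
  sum of terms, each of which is a circuit reading $(\log N)^{O(1)}$
  variables.
\end{theorem}

Both theorems apply a fortiori without symmetry, and by \cite{BFNS}
the constant $1/2$ cannot be lowered in either.

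Two limitations should be pointed out.  First, our reductions are
randomized, and the one for constant degree takes subexponential time,
so we do not prove NP-hardness.  Second, it is the sum that is
submodular, whereas in \cite{Austrin} every term is.  Thus
submodularity is a promise on the input, as it is in \cite{DV}.  We
have not been able to decide whether $1/2+\epsilon$ is hard for sums
of individually submodular terms of bounded arity.

\subsection{Our Approach}

Identify subsets of $U$ with strings $x\in\{\pm1\}^U$, and write
$\ip{x}{x'}=\E_{u}[x(u)x'(u)]$.  Up to scaling, the oracle bound of
\cite{FMV} uses the function
\begin{equation}
  \label{eqn:fmv}
  1-\ip{x}{\one}^2+\psi(\ip{x}{\chi}),
\end{equation}
where $\chi$ is a hidden balanced string, and $\psi(t)$ is close to
$t^2$ but vanishes near $0$.  Its maximum is almost $2$, and drops to
$1$ if the last term is removed.  The idea of \cite{DV} is to let
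$\chi$ encode the unique satisfying assignment of a formula.  The last
term only matters when $x$ is correlated with $\chi$, and then $\chi$
can be found by list decoding $x$.

We carry this out locally.  We estimate $\ip{x}{\chi}$ from a few
random positions, and find the bits of $\chi$ in these positions by
local list decoding.  To recognize the right member of the list, we
let $\chi$ encode a polynomial which is the only one to satisfy
certain locally checkable identities.  The tools for this step are
standard in the construction of PCPs.

The expected value of such an estimate has bounded degree and is close
to (\ref{eqn:fmv}).  The difficulty is that closeness does not give
submodularity.  The second differences of (\ref{eqn:fmv}) have order
$1/N^2$, whereas a procedure making a constant number of queries errs
with constant probability.  We therefore make the procedure reliable
even \emph{conditioned on the positions of any two of its queries}.
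The error in the second difference at a pair $u,v$ is then a tiny
multiple of the expected number of times this pair is read.  All these
errors are cancelled at once by adding a small multiple of the cut
function of the graph formed by the pairs that are read together.

\subsection{Organization}

Section~\ref{sect:notation} collects notation and the results we cite.
Section~\ref{sect:hardness} turns a suitable local decoder into a
submodular function, and Section~\ref{sect:construction} constructs
the decoder.  Section~\ref{sect:concrete} gives two ways of encoding a
formula and derives Theorems~\ref{thm:main1} and~\ref{thm:main2}.

\section{Notation and Background}
\label{sect:notation}

\subsection{Submodularity}

For distinct $u,v\in U$ and $\alpha,\beta\in\{\pm1\}$, let
$x^{\alpha\beta}$ be $x$ with $x(u)$ set to $\alpha$ and $x(v)$ set to
$\beta$.  Put
$$
\Delta_{uv}F(x)=\sum_{\alpha,\beta}\alpha\beta\,F(x^{\alpha\beta}).
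$$
A function $F$ is submodular if and only if $\Delta_{uv}F(x)\le0$ for
all $x$ and all $u\ne v$.  If $L(x)=\sum_w c_wx(w)$ is a linear form
and $\psi:\mathbb{R}\to\mathbb{R}$ has a $2$-Lipschitz derivative,
then
\begin{equation}
  \label{eqn:diff}
  \Delta_{uv}L^2=8c_uc_v
  \qquad\text{and}\qquad
  |\Delta_{uv}\,\psi(L)|\le 8|c_uc_v|.
\end{equation}

\subsection{Polynomials}

Let $\F$ be the field of prime order $p$, and let $\Poly_{m,d}$ be the
set of polynomials over $\F$ in $m$ variables of total degree at most
$d$.  We always have $d\ge1$ and $p>2d+2$, so these polynomials are
determined by their values.  The distance between two functions on
$\F^m$ is the fraction of points where they differ.  Every
$g\in\Poly_{m,d}$ satisfies, for all $z,y\in\F^m$,
\begin{equation}
  \label{eqn:line}
  g(z)=\sum_{i=1}^{d+1}(-1)^{i+1}\binom{d+1}{i}g(z+iy).
\end{equation}

\begin{theorem}[Rubinfeld and Sudan \cite{RS}; see also \cite{Goldreich}]
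  \label{thm:rs}
  There is an absolute constant $c>0$ such that, if $g:\F^m\to\F$ has
  distance at least $\eta$ from $\Poly_{m,d}$, then (\ref{eqn:line})
  fails for at least a $\min(\eta/2,\,c/d^2)$ fraction of the pairs
  $(z,y)$.
\end{theorem}

\begin{theorem}[Guruswami and Sudan \cite{GS}]
  \label{thm:gs}
  Given a set of $M$ points in $\F^2$, one can find in time $p^{O(1)}$
  all univariate polynomials of degree at most $d$ whose graphs
  contain more than $\sqrt{dM}$ of the points.
\end{theorem}

\subsection{Unique Solutions}

\begin{theorem}[Valiant and Vazirani \cite{VV}]
  \label{thm:vv}
  There is a randomized polynomial time map from 3-CNF formulas to
  3-CNF formulas with the following properties.  The image of an
  unsatisfiable formula is unsatisfiable.  The image of a satisfiable
  formula of size $n$ has exactly one satisfying assignment with
  probability at least $n^{-O(1)}$.
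\end{theorem}

\section{Hardness from Local Decoding}
\label{sect:hardness}

From now on, $\tau\le1/20$ is the reciprocal of a positive integer.

\begin{definition}
  A \emph{$K$-query decoder} on $U$ is a randomized procedure with
  input $u\in U$ and access to a string $x\in\{\pm1\}^U$.  It reads
  $x$ in $K$ positions, which depend only on $u$ and its coins, and
  outputs $-1$, $0$ or $1$.

  It is \emph{$\tau$-good for} $\chi\in\{\pm1\}^U$ if, for all $x$ and
  $u$,
  \begin{enumerate}
  \item it outputs $-\chi(u)$ with probability at most $1/20$, and
  \item if $|\ip{x}{\chi}|\ge\tau$, it outputs $\chi(u)$ with
    probability at least $19/20$.
  \end{enumerate}
  It is \emph{silent} if, for all $x$ and $u$, it outputs $0$ with
  probability at least $19/20$.
\end{definition}

We now associate a function $F$ with any decoder.  For an integer $r$,
put
$$
k=r+r^2K,\qquad \gamma=re^{-2r/25}+8e^{-\tau^2r/8}.
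$$
Choose $r=O(\tau^{-2}\log(K/\tau))$ such that $r\ge4/\tau$ and
$\gamma\le\tau/k^2$.

Pick \emph{targets} $u_1,\dots,u_r\in U$ independently and uniformly,
and run the decoder $r$ times on each target, with independent coins.
Let $\omega$ consist of the targets and all the coins.  Let
$q_1,\dots,q_k$ list, in a fixed order and with multiplicity, the
targets and the positions read by the runs.  This list depends only on
$\omega$.

Let $\sigma_i$ be the value output by more than half of the runs on
$u_i$, or $0$ if there is no such value.  With
$\psi(t)=\max(|t|-3\tau,0)^2$, define
$$
G_\omega(x)=
\begin{cases}
  \psi\big(\frac1r\sum_{i=1}^r\sigma_i\,x(u_i)\big)
  &\text{if all $\sigma_i$ are nonzero,}\\
  0&\text{otherwise.}
\end{cases}
$$
Finally, let
\begin{align}
  f_\omega(x)&=\frac{G_\omega(x)+G_\omega(-x)}{2}
  +\tau\Big(1-\Big(\frac1k\sum_{j=1}^kx(q_j)\Big)^2\Big),\notag\\
  F(x)&=(1+\tau)\big(1-\ip{x}{\one}^2\big)+\E_\omega[f_\omega(x)].
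  \label{eqn:F}
\end{align}
Each $f_\omega$ is symmetric, depends on at most $k$ variables and
takes values in $[0,1+\tau]$.  Hence $F$ is symmetric, has degree at
most $k$ and takes values in $[0,3]$.  Note that its definition
involves only the decoder and not $\chi$.

\begin{theorem}
  \label{thm:reduction}
  Let $N\ge4/\tau$.
  \begin{description}
  \item[Yes:] If the decoder is $\tau$-good for some $\chi$ with
    $\ip{\chi}{\one}=0$, then $F(\chi)\ge2-6\tau$.
  \item[No:] If the decoder is silent, then $F(x)\le1+3\tau$ for every
    $x$.
  \end{description}
  In both cases $\Delta_{uv}F(x)\le-8\tau/N^2$ for all $x$ and
  $u\ne v$.  In particular $F$ is submodular.
\end{theorem}

\begin{proof}
  We start with an estimate on the votes.  Fix the targets, and
  suppose that some outcomes of each run, of total probability at most
  $1/5$, are declared to be errors.  Say that \emph{the vote fails} if
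  for some target at least $r/2$ runs err.  Even if the coins of up to
  two runs are fixed arbitrarily,
  \begin{equation}
    \label{eqn:vote}
    \Pr[\text{the vote fails}]\le re^{-2r/25}.
  \end{equation}
  Indeed, at least $r/2-2\ge r/5+r/5$ of the unfixed runs on some
  target would have to err, and (\ref{eqn:vote}) follows from
  Hoeffding's inequality and a union bound over the targets.

  In the \textbf{Yes} case, let $x$ be $\chi$ or $-\chi$, and declare
  any output other than $\chi(u_i)$ on target $u_i$ an error.  Unless
  the vote fails, $G_\omega(x)=(1-3\tau)^2$.  So
  $F(\chi)\ge1+\tau+(1-\gamma)(1-3\tau)^2\ge2-6\tau$.  In the
  \textbf{No} case, declare any nonzero output an error.  This gives
  $\E[G_\omega(x)]\le\gamma$ for every $x$, and so
  $F\le1+2\tau+\gamma\le1+3\tau$.

  We turn to submodularity.  Fix $x$ and $u\ne v$, and consider the
  four strings $x^{\alpha\beta}$.  There are three situations.  In
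  each we define errors, and an idealized version $G^*_\omega$ of
  $G_\omega$.
  \begin{enumerate}
  \item[(a)] The decoder is good for $\chi$, and
    $|\ip{x^{\alpha\beta}}{\chi}|\ge\tau$ for all four strings.  A run
    on $u_i$ errs if its output differs from $\chi(u_i)$ on at least
    one of them.  Let
    $G^*_\omega(x')=\psi(\frac1r\sum_i\chi(u_i)x'(u_i))$.
  \item[(b)] The decoder is good for $\chi$, but (a) does not hold.
    Then $|\ip{x^{\alpha\beta}}{\chi}|\le\tau+4/N\le2\tau$ for all
    four strings.  A run on $u_i$ errs if it outputs $-\chi(u_i)$ on
    at least one of them.  Let $G^*_\omega=0$.
  \item[(c)] The decoder is silent.  A run errs if its output is
    nonzero on at least one of the four strings.  Let $G^*_\omega=0$.
  \end{enumerate}
  In each situation a run errs with probability at most $4/20$.  Let
  $B$ be the event that $G_\omega$ and $G^*_\omega$ differ on at least
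  one of the four strings.  We claim that for all $j\ne j'$,
  \begin{equation}
    \label{eqn:conditional}
    \Pr[B\wedge q_j=u\wedge q_{j'}=v]\le\gamma\,\Pr[q_j=u\wedge q_{j'}=v].
  \end{equation}

  The positions $q_j$ and $q_{j'}$ are determined by at most two
  targets and the coins of at most two runs.  Fix these arbitrarily.
  It suffices to show that $B$ still has probability at most $\gamma$.
  In (a) and (c), $B$ implies that the vote fails, so
  (\ref{eqn:vote}) applies.  In (b), if the vote does not fail then
  $\sigma_i\in\{0,\chi(u_i)\}$ for every $i$ and each of the four
  strings.  For $B$ to occur, one of these strings $x'$ must then
  satisfy
  $$
  \Big|\sum_{i=1}^r\chi(u_i)x'(u_i)\Big|>3\tau r.
  $$
  The fixed targets contribute at most $2\le\tau r/2$ in absolute
  value.  The other terms are independent signs whose mean has
  absolute value at most $2\tau$, so their sum must deviate from its
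  expectation by at least $\tau r/2$.  By Hoeffding's inequality this
  has probability at most $2e^{-\tau^2r/8}$ for each $x'$.  Together
  with (\ref{eqn:vote}) this proves (\ref{eqn:conditional}).

  Let $W=\sum_{j\ne j'}\Pr[q_j=u\wedge q_{j'}=v]$, a sum over ordered
  pairs.  The function $G_\omega-G^*_\omega$ takes values in $[-1,1]$
  and depends only on the positions $q_1,\dots,q_k$.  Therefore
  $\Delta_{uv}(G_\omega-G^*_\omega)(x)$ is at most $4$, and it
  vanishes unless $B$ occurs and both $u$ and $v$ are among these
  positions.  By (\ref{eqn:conditional}), its expectation is at most
  $4\gamma W$.

  Next, let $n_w$ be the number of targets equal to $w$.  By
  (\ref{eqn:diff}),
  $$
  \E[\Delta_{uv}G^*_\omega(x)]\le\frac{8\E[n_un_v]}{r^2}\le\frac{8}{N^2}.
  $$
  Thus $\E[\Delta_{uv}G_\omega(x)]\le8/N^2+4\gamma W$ for every $x$.
  The second difference of $x\mapsto G_\omega(-x)$ at $x$ is that of
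  $G_\omega$ at $-x$, so it obeys the same bound.  Applying
  (\ref{eqn:diff}) to the two quadratic terms of $F$, we conclude that
  $$
  \Delta_{uv}F(x)\le-\frac{8(1+\tau)}{N^2}+\frac{8}{N^2}+4\gamma W
  -\frac{8\tau}{k^2}W\le-\frac{8\tau}{N^2},
  $$
  where the last step uses $\gamma\le\tau/k^2$.
\end{proof}

\section{The Construction}
\label{sect:construction}

In this section we build a decoder from any local test that singles
out one low degree polynomial.

\begin{definition}
  A \emph{$Q$-query check} on $\Poly_{m,d}$ is a randomized procedure
  that evaluates a given member of $\Poly_{m,d}$ at $Q$ points, which
  depend only on its coins, and accepts or rejects.  It
  \emph{isolates} $P$ if it always accepts $P$ and rejects every other
  member with probability at least $1/2$.  It is \emph{empty} if it
  rejects every member with probability at least $1/2$.
\end{definition}

\subsection{The Code}

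Represent the elements of $\F$ by distinct strings of
$b=\lceil\log_2p\rceil$ bits.  Let $\A$ be the list of the
$2^{b+1}\le4p$ functions $s\mapsto\pm(-1)^{e\cdot s}$ with
$e\in\{0,1\}^b$.  For uniform $a\in\A$ we have $\E[a(s)]=0$, and
$\E[a(s)a(s')]=0$ whenever $s\ne s'$.  The ground set and the encoding
of a polynomial $P$ are
$$
U=\F^m\times\A,\qquad \chi_P(z,a)=a(P(z)).
$$
Note that $\ip{\chi_P}{\one}=0$.  Throughout we assume that
\begin{equation}
  \label{eqn:p}
  p\ge(d/\tau)^C
\end{equation}
for a sufficiently large absolute constant $C$.  In particular
$N\ge4/\tau$.

Given $x\in\{\pm1\}^U$, define the set of plausible values at
$z\in\F^m$ by
$$
S_z=\Big\{s\in\F:\ \big|\E_a[x(z,a)a(s)]\big|\ge\tau/2\Big\}.
$$
Let $L(z_0,y)$ be the set of univariate polynomials $g$ of degree at
most $d$ such that $g(t)\in S_{z_0+ty}$ for at least $\tau p/4$ values
$t\in\F$.  For $z_0\in\F^m$ and $s\in\F$, define a function
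$g_{z_0,s}:\F^m\to\F$ as follows.  If exactly one
$g\in L(z_0,z-z_0)$ has $g(0)=s$, then $g_{z_0,s}(z)=g(1)$.  Otherwise
$g_{z_0,s}(z)=0$.  This value depends on at most $4p^2$ positions of
$x$, which are determined by $z_0$ and $z$.

\begin{lemma}
  \label{lemma:stv}
  The value $g_{z_0,s}(z)$ can be computed from these positions in
  time $p^{O(1)}$.  If $P\in\Poly_{m,d}$ and
  $|\ip{x}{\chi_P}|\ge\tau$, then
  $$
  \Pr_{z_0,z}\big[g_{z_0,P(z_0)}(z)\ne P(z)\big]\le\frac{64d}{\tau^3p}.
  $$
\end{lemma}

This is the local list decoding argument of Sudan, Trevisan and Vadhan
\cite{STV}.  A proof of the form stated here is in
Appendix~\ref{sect:stvproof}.

\subsection{The Decoder}

\begin{theorem}
  \label{thm:decoder}
  Assume (\ref{eqn:p}).  Every $Q$-query check on $\Poly_{m,d}$ gives
  a decoder on $U$ with $K=(pQ)^{O(1)}$ queries, which is $\tau$-good
  for $\chi_P$ if the check isolates $P$, and silent if the check is
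  empty.  The decoder runs the check $p^{O(1)}$ times.  Apart from
  that, it uses $m(pQ)^{O(1)}$ random field elements and time
  $(mpQ)^{O(1)}$.
\end{theorem}

\begin{proof}
  To \emph{self-correct} a function $g$ at a point $z$, evaluate the
  right hand side of (\ref{eqn:line}) for $\Theta(\log(pQ))$
  independent uniform $y$, and return the most frequent value.

  On input $u=(z,a)$, the decoder picks a uniform $z_0\in\F^m$ and
  does the following for every $s\in\F$.
  \begin{enumerate}
  \item Test (\ref{eqn:line}) for $g_{z_0,s}$ at
    $R=\Theta(d^2\log p)$ independent uniform pairs of points.
  \item Run the check $\lceil\log_2(1000p)\rceil$ times, answering its
    queries by self-correcting $g_{z_0,s}$.
  \item Self-correct $g_{z_0,s}$ at $z$, obtaining a value
    $\lambda_s$.
  \end{enumerate}
  Say that $s$ \emph{survives} if all tests in the first two steps
  accept.  The decoder outputs $a(\lambda_s)$ for the first surviving
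  $s$, and $0$ if none survives.  All steps are performed whatever the
  outcome of the tests, so the positions read depend only on $u$ and
  the coins.  The resource bounds are immediate.

  Fix $x$, $u$ and $z_0$, and let $\eta=1/(10(d+1))$.  If $g_{z_0,s}$
  has distance more than $\eta$ from $\Poly_{m,d}$, then by
  Theorem~\ref{thm:rs} and the choice of $R$ it passes the first step
  with probability at most $1/(1000p)$.

  Otherwise $g_{z_0,s}$ is within distance $\eta$ of some
  $P_s\in\Poly_{m,d}$, which is unique since distinct members have
  distance at least $1-d/p$.  The points $z+iy$ on the right of
  (\ref{eqn:line}) are uniform, so at any point a single trial of
  self-correction returns the value of $P_s$ with probability at least
  $9/10$.  Hence all self-corrections for this $s$ return values of
  $P_s$, except with probability $1/(1000p)$.  Moreover, unless the
  check isolates $P_s$, the probability that all its repetitions
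  accept $P_s$ is at most $1/(1000p)$.

  Summing over $s$, the following holds with probability at least
  $0.998$: for every surviving $s$, the polynomial $P_s$ exists, the
  check isolates it, and $\lambda_s=P_s(z)$.  So an empty check gives
  a silent decoder.  If the check isolates $P$, the output is in
  $\{0,\chi_P(u)\}$ with probability at least $0.998$.

  Suppose finally that the check isolates $P$ and that
  $|\ip{x}{\chi_P}|\ge\tau$.  Let $s=P(z_0)$.  By
  Lemma~\ref{lemma:stv} and Markov's inequality, with probability at
  least $0.99$ over $z_0$ the function $g_{z_0,s}$ is within distance
  $\eta_0=6400d/(\tau^3p)$ of $P$.  By (\ref{eqn:p}) we have
  $\eta_0\le\eta$ and $R(d+2)\eta_0\le0.01$.  For such $z_0$,
  therefore, $P_s=P$ and $s$ passes the first step with probability at
  least $0.99$.  It passes the second step whenever its
  self-corrections are right, and the failure of these was counted
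  above.  Thus the output is $\chi_P(u)$ except with probability
  $0.01+0.01+0.002<1/20$.
\end{proof}

\section{Concrete Bounds}
\label{sect:concrete}

It remains to turn a 3-CNF formula $\varphi$ into a check.  We call a
check \emph{faithful} to $\varphi$ if it is empty when $\varphi$ is
unsatisfiable, and isolates some polynomial when $\varphi$ has exactly
one satisfying assignment.

Let $n\ge4$ exceed the number of variables plus the number of clauses
of $\varphi$.  We write $\varphi$ as a system of equations over $\F$
of the form
\begin{equation}
  \label{eqn:cubic}
  (w_{i_1}-b_1)(w_{i_2}-b_2)(w_{i_3}-b_3)=0,\qquad b_1,b_2,b_3\in\{0,1\}.
\end{equation}
There is one equation for each clause, and an equation
$w_i^2(w_i-1)=0$ for each variable.  We may add dummy unknowns, each
with the equation $w_i^3=0$.  The solutions of the system are in
bijection with the satisfying assignments of $\varphi$.

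In both constructions below we list identities for an unknown
$P\in\Poly_{m,d}$, such that the polynomials satisfying all of them
are in bijection with these solutions.  For every $P\in\Poly_{m,d}$,
both sides of each identity are polynomials of degree at most
$7d\le p/2$.  The check tests each identity at a uniformly random
point.  By the Schwartz--Zippel lemma a false identity is detected
with probability at least $1/2$, so the check is faithful.

\subsection{Constant Degree}

Our first check is a $D$-linear version of the tensor product test of
Arora et al.\ \cite{ALMSS}.

\begin{lemma}
  \label{lemma:tensor}
  For every fixed integer $D\ge1$ and prime $p\ge14D$, there is a
  check faithful to $\varphi$ with $d=D$, $m=O(Dn^{7/D})$ and
  $Q=O(D)$.  It runs in polynomial time and uses $O(Dm)$ random field
  elements.
\end{lemma}

\begin{proof}
  Let $\ell=\lceil n^{1/D}\rceil$.  Add an unknown $w_o$, which will
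  be required to equal $1$, and make (\ref{eqn:cubic}) homogeneous by
  replacing each $b_j$ with $b_jw_o$.  After adding dummy unknowns and
  trivial equations, we can index the unknowns by $I=[\ell]^D$, with
  $o=(1,\dots,1)$, and the equations by $E=[2\ell]^D$.  The system now
  reads
  \begin{equation}
    \label{eqn:system}
    w_o=1,\qquad
    \sum_{i,j,l\in I}M_{\kappa ijl}\,w_iw_jw_l=0\quad\text{for all }\kappa\in E.
  \end{equation}

  Let $V=\F^\ell$, with standard basis $e_1,\dots,e_\ell$.  Let
  $V'=\F^{2\ell}$ and $X=V'\otimes V^{\otimes6}$.  For a $D$-tuple of
  vectors $y=(y_1,\dots,y_D)$ and a $D$-tuple of indices $i$, write
  $y[i]=\prod_{t=1}^Dy_t(i_t)$.  For $y^0\in(V')^D$ and
  $y^1,\dots,y^6\in V^D$, let $y^0\otimes\dots\otimes y^6\in X^D$ be
  the tensor product taken separately in each of the $D$ slots, and
  put
  $$
  M(y^0,y^1,y^2,y^3)=\sum_{\kappa,i,j,l}M_{\kappa ijl}\,y^0[\kappa]\,y^1[i]\,y^2[j]\,y^3[l].
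  $$
  The check can evaluate $M$ by itself.  Also let
  $\Gamma=\sum_{i,j,l\in[\ell]}e_i\otimes e_j\otimes e_l\otimes
  e_i\otimes e_j\otimes e_l\in V^{\otimes6}$.

  The unknown polynomial $P$ has degree at most $D$ on
  $V^D\times X^D$, so $m=D(\ell+2\ell^7)$.  Write $W(z)=P(z,0)$ and
  $T(Z)=P(0,Z)$.  The identities are:
  \begin{enumerate}
  \item[(i)] $P(z,Z)=W(z)+T(Z)$;
  \item[(ii)] $W$ and $T$ are additive in each of their $D$ vector
    arguments;
  \item[(iii)] $T(y^0\otimes\dots\otimes y^6)=M(y^0,y^1,y^2,y^3)\,W(y^4)W(y^5)W(y^6)$;
  \item[(iv)] $W(e_1,\dots,e_1)=1$ and
    $T(y^0_1\otimes\Gamma,\dots,y^0_D\otimes\Gamma)=0$.
  \end{enumerate}
  They have degree at most $7D$ and involve $O(D)$ values of $P$ in
  total.

  Over a prime field an additive map is linear.  So (ii) says that $T$
  is $D$-linear and that $W(z)=\sum_{i\in I}w_i\,z[i]$ for a unique
  $w\in\F^I$.  Given $w$, the right hand side of (iii) is linear in
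  each of its $7D$ vector arguments, so exactly one $D$-linear $T$
  satisfies (iii).  Hence the polynomials satisfying (i)--(iii) are in
  bijection with the vectors $w\in\F^I$.  For such a polynomial,
  $W(e_1,\dots,e_1)=w_o$, and expanding $\Gamma$ in every slot gives
  $$
  T(y^0_1\otimes\Gamma,\dots,y^0_D\otimes\Gamma)
  =\sum_{\kappa\in E}y^0[\kappa]\sum_{i,j,l\in I}M_{\kappa ijl}\,w_iw_jw_l.
  $$
  Thus (iv) holds if and only if $w$ solves (\ref{eqn:system}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
  Let $\delta$ be as in (H) and let $\tau=1/\lceil12/\epsilon\rceil$.
  Given a formula of size $n_0$, apply Theorem~\ref{thm:vv} to obtain
  $\varphi$, for which we can take $n\le n_0^{c}$ with $c$ an absolute
  constant.  Let $d=D=\lceil7c/\delta\rceil$, and let $p$ be the least
  prime satisfying (\ref{eqn:p}).  Lemma~\ref{lemma:tensor} and
  Theorem~\ref{thm:decoder} give a decoder with $K=(D/\epsilon)^{O(1)}$
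  queries.  Its function $F$, defined in (\ref{eqn:F}), has degree at
  most $k=(D/\epsilon)^{O(1)}$, which does not depend on the formula.

  Treating $D$ and $\epsilon$ as constants, we have $m=O(n_0^\delta)$.
  Both $N$ and the number of possible $\omega$ are $2^{O(m)}$.  By
  enumerating all $\omega$ and expanding each $f_\omega$, we compute
  the rational coefficients of $F$ exactly in time
  $2^{O(n_0^\delta)}$.

  Suppose that there is a $(1/2+\epsilon)$-approximation algorithm for
  degree $k$.  Run it on $F$, stopping it at its time bound, and
  accept if it returns an $x$ with $F(x)>1+4\tau$.  If $\varphi$ is
  unsatisfiable we never accept, by Theorem~\ref{thm:reduction}.  If
  $\varphi$ has exactly one satisfying assignment, the same theorem
  shows that $F$ is a valid input and that
  \begin{equation}
    \label{eqn:gap}
    \E[F(x)]\ge(1/2+\epsilon)(2-7\tau)\ge1+2\epsilon-7\tau\ge1+4\tau+\epsilon.
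  \end{equation}
  As $F\le3$, we then accept with probability at least $\epsilon/3$.
  Repeating the whole procedure $n_0^{O(1)}$ times decides
  \textsc{3Sat} in time $2^{O(n_0^\delta)}$, contrary to (H).
\end{proof}

\subsection{Polynomial Size}

Our second check uses the standard certificate that a polynomial
vanishes on a grid \cite{Alon,BS}.  We add degree constraints that
make the certificate unique.

\begin{lemma}
  \label{lemma:grid}
  There are $d=O(\log^2n)$ and $m=O(\log n/\log\log n)$ such that, for
  every prime $p\ge14d$, there is a check on $\Poly_{m,d}$ faithful to
  $\varphi$ with $Q=O(\log^3n)$.  It runs in time $(np)^{O(1)}$, and
  $p^m\ge n$.
\end{lemma}

\begin{proof}
  Let $h=\lceil\log_2n\rceil$, $s=\lceil\log n/\log h\rceil$ and
  $t=3s+3$.  Take $d=3th$ and $m=t+1$.  Let
  $H=\{0,\dots,h-1\}\subseteq\F$, and index the unknowns by $H^s$,
  adding dummies as needed.  An assignment $w$ to the unknowns extends
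  uniquely to a polynomial $W$ on $\F^s$ of degree less than $h$ in
  each variable.

  Write $\xi=(\xi_1,\dots,\xi_t)\in\F^t$ also as
  $(i_1,i_2,i_3,b_1,b_2,b_3)$, with $i_1,i_2,i_3\in\F^s$.  Let
  $\Phi(\xi)$ be the polynomial of degree less than $h$ in each
  variable which equals $1$ on the tuples describing an equation
  (\ref{eqn:cubic}) of the system, and $0$ elsewhere on $H^t$.  Since
  $h^t=n^{O(1)}$, the check can evaluate $\Phi$ by itself.  The
  assignment $w$ is a solution if and only if
  $$
  B_W(\xi)=\Phi(\xi)\,(W(i_1)-b_1)(W(i_2)-b_2)(W(i_3)-b_3)
  $$
  vanishes on $H^t$.  This polynomial has degree at most $2th$.

  Let $Z(y)=\prod_{a\in H}(y-a)$.  Divide $B_W$ by $Z(\xi_1)$, then
  divide the remainder by $Z(\xi_2)$, and so on.  The last remainder
  has degree less than $h$ in each variable and agrees with $B_W$ on
  $H^t$.  So $B_W$ vanishes on $H^t$ if and only if
  \begin{equation}
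    \label{eqn:certificate}
    B_W(\xi)=\sum_{j=1}^tZ(\xi_j)R_j(\xi)
  \end{equation}
  for some polynomials $R_j$, where $R_j$ has degree less than $h$ in
  each of $\xi_1,\dots,\xi_{j-1}$.  The quotients $R_j$ produced by
  the division have total degree at most $2th$.  They are the only
  choice.  Indeed, if the right hand side of (\ref{eqn:certificate})
  is zero, then its degree in $\xi_1$ shows that $R_1=0$, its degree
  in $\xi_2$ then shows that $R_2=0$, and so on.

  For the unknown polynomial $P(\xi_0,\xi)$, put
  $W(i)=P(0,i,0,\dots,0)$ and $R_j(\xi)=P(j,\xi)$.  We require that:
  \begin{enumerate}
  \item[(i)] $P$ has degree at most $t$ in $\xi_0$;
  \item[(ii)] $P(0,\xi)$ has degree less than $h$ in each of
    $\xi_1,\dots,\xi_s$, and does not depend on the other variables;
  \item[(iii)] for $1\le j\le t$, $R_j$ has degree less than $h$ in
    each of $\xi_1,\dots,\xi_{j-1}$;
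  \item[(iv)] (\ref{eqn:certificate}) holds.
  \end{enumerate}
  By (i) and (ii), $P$ is determined by $W,R_1,\dots,R_t$.
  Conversely, given a solution, interpolating its $W,R_1,\dots,R_t$ in
  $\xi_0$ yields a $P$ of degree at most $2th+t\le d$.  So the members
  of $\Poly_{m,d}$ satisfying (i)--(iv) are in bijection with the
  solutions.

  As $d<p$, a member of $\Poly_{m,d}$ has degree less than $e$ in a
  variable if and only if its $e$-th finite difference in that
  variable, with step $1$, is zero.  This is an identity involving
  $e+1$ values.  Thus (i)--(iv) are identities of degree at most $4d$,
  involving $O(t^2h)$ values of $P$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
  Choose $\tau$ and $\varphi$ as in the proof of
  Theorem~\ref{thm:main1}, but use the check of
  Lemma~\ref{lemma:grid}, with the least prime $p$ satisfying
  (\ref{eqn:p}).  Now $p$, $K$ and $k$ are $(\log n)^{O(1)}$, and
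  $n\le N\le4p^{m+1}=n^{O(1)}$.  Each $f_\omega$ reads
  $k=(\log N)^{O(1)}$ variables, and a circuit for it can be built
  from $\omega$ in polynomial time.

  There are too many $\omega$ to enumerate, so we sample them.  Let
  $\widetilde F$ be obtained from (\ref{eqn:F}) by replacing the
  expectation with an average over $10N^5/\tau^2$ independent samples.
  It is nonnegative and symmetric.  It has the required form, since
  $1-\ip{x}{\one}^2=N^{-2}\sum_{u,v}(1-x(u)x(v))$.  By Hoeffding's
  inequality and a union bound, except with probability
  $2^N\cdot2e^{-5N}$,
  $$
  |\widetilde F(x)-F(x)|\le\tau/N^2\qquad\text{for all }x.
  $$
  When this holds, every second difference changes by at most
  $4\tau/N^2$.  Theorem~\ref{thm:reduction} then shows that
  $\widetilde F\le1+4\tau$ if $\varphi$ is unsatisfiable, and that
  $\widetilde F$ is submodular with maximum at least $2-7\tau$ if
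  $\varphi$ has exactly one satisfying assignment.

  As in (\ref{eqn:gap}), a $(1/2+\epsilon)$-approximation algorithm
  distinguishes these two cases.  Polynomially many repetitions put
  \textsc{3Sat} in BPP, and $\mathrm{NP}\subseteq\mathrm{BPP}$ implies
  $\mathrm{NP}=\mathrm{RP}$ by self-reducibility.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lemma:stv}}
\label{sect:stvproof}

Write $c_z(s)=\E_a[x(z,a)a(s)]$.  The functions $a\mapsto a(s)$, for
$s\in\F$, are orthonormal.  By Bessel's inequality
$\sum_sc_z(s)^2\le1$, and so $|S_z|\le4/\tau^2$.

We first bound the lists.  For any $z_0$ and $y$ there are
$M\le4p/\tau^2$ points $(t,s)$ with $s\in S_{z_0+ty}$, and the graph
of each member of $L(z_0,y)$ contains at least $\tau p/4$ of them.  By
(\ref{eqn:p}) we have $\tau p/4>\sqrt{dM}$, so Theorem~\ref{thm:gs}
finds $L(z_0,y)$ in time $p^{O(1)}$.  Let $J=32/\tau^3$.  Two of the
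graphs share at most $d$ points, so $J$ members of the list would
cover at least
$$
J\tau p/4-J^2d/2=8p/\tau^2-J^2d/2>4p/\tau^2
$$
of the $M$ points, again by (\ref{eqn:p}).  Hence $|L(z_0,y)|<J$.

Now suppose that $|\ip{x}{\chi_P}|\ge\tau$, and let
$\mu=\Pr_z[P(z)\in S_z]$.  Then
$$
\tau\le\E_z\big[|c_z(P(z))|\big]\le\mu+\tau/2,
$$
so $\mu\ge\tau/2$.  Let $z_0$ and $z$ be independent and uniform, and
put $y=z-z_0$ and $g^*(t)=P(z_0+ty)$.  The $p$ points $z_0+ty$ are
uniform and pairwise independent.  By Chebyshev's inequality,
$$
\Pr[g^*\notin L(z_0,y)]\le\frac{4}{\mu p}\le\frac{8}{\tau p}.
$$

Next we bound the probability that some $g\ne g^*$ in $L(z_0,y)$ has
$g(0)=g^*(0)$.  We may sample $z_0$ as $z_1+t_0y$, with $z_1$, $y$ and
$t_0$ independent and uniform.  The members of $L(z_0,y)$ are the
shifts $g(\cdot+t_0)$ of the members $g$ of $L(z_1,y)$.  Fix $z_1$ and
$y$.  Each member of $L(z_1,y)$ other than $t\mapsto P(z_1+ty)$ agrees
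with that polynomial at $t_0$ with probability at most $d/p$.  So the
probability in question is at most $Jd/p$.

Outside these two events, $g^*$ is the only member of $L(z_0,y)$ with
value $P(z_0)$ at $0$, and then $g_{z_0,P(z_0)}(z)=g^*(1)=P(z)$.  The
two events have total probability at most
$8/(\tau p)+Jd/p\le64d/(\tau^3p)$.  \qed

\end{document}
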